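\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{COR}{Corollary}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\PP{\mathbb P}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\tf{\mathfrak t}
\def\E{\mathcal E}\def\V{\mathcal V}\def\I{\mathcal I}
\def\J{\mathcal J}\def\OO{\mathcal O}\def\LL{\mathcal L}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\End}{End}

\begin{document}
\title{Polygons with special vertices and connections without monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a criterion for a tensor product of representations of a simply laced
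group to contain an invariant. It is tested on a single configuration of flags,
and its proof compares polynomial with exponential growth of parallel transport.
We apply it to side lengths of polygons in a root subsystem of maximal rank whose
sum lies outside the root lattice of that subsystem. This proves the saturation
conjecture of Kapovich and Millson for new families of weights of $E_7$ and $E_8$,
including singular ones. The full conjecture is not settled.
\end{abstract}

\noindent
Section 1 collects what we need about polygons, Hecke modifications and the theta
divisor. Section 2 develops our tool, lines of connections without monodromy.
Section 3 contains the proofs of the following statements.

Let $G$ be a simply connected simple complex group of simply laced type, with
weight lattice $P$ and root lattice $Q$. For $\mu\in P$, let $V(\mu)$ be the
irreducible representation with extremal weight $\mu$. The \emph{saturation
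conjecture} \cite{KM1} predicts: if $\mu_1,\dots,\mu_n\in P$ are the side lengths
of a polygon in a thick Euclidean building of the type of $G$, and
$\sum\mu_i\in Q$, then $V(\mu_1)\otimes\dots\otimes V(\mu_n)$ contains a non-zero
invariant.

Let $\alpha_0,\dots,\alpha_r$ be the nodes of the affine Dynkin diagram, where
$-\alpha_0$ is the highest root. Deleting a node $b$ of label at least $2$ leaves
a base of a root subsystem $\Psi$. This is the type of the link at a non-special
vertex of the building. Put $\beta=-\alpha_b$, and let $\rho$ be half the sum of
the positive roots of $\Psi$. If $b$ is the branch node in type
$D_4,E_6,E_7,E_8$, then $\Psi$ is
\[
4A_1,\qquad 3A_2,\qquad 2A_3+A_1,\qquad A_5+A_2+A_1,
\]
and $Q/\Z\Psi$ is cyclic of order $2,3,4,6$ respectively.

\begin{mainthm}
Let $\mu_1,\dots,\mu_n\in P$ be dominant for $\Psi$. Then
$V(\mu_1)\otimes\dots\otimes V(\mu_n)$ contains a non-zero $G$-invariant in each
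of the following cases.
\begin{enumerate}
\item The node $b$ is the branch node in type $D_4,E_6,E_7$ or $E_8$. The $\mu_i$
are the side lengths of a polygon in a thick Euclidean building of type $\Psi$,
their sum lies in $Q$ and generates $Q/\Z\Psi$, and on each component of $\Psi$
at least one $\mu_i$ is regular.
\item The node $b$ is arbitrary. There are dominant weights $\nu_1,\dots,\nu_n$
of $\Psi$ such that the tensor product of the corresponding irreducible
representations of type $\Psi$ contains a non-zero invariant, and
\[
(\mu_i-\nu_i,\alpha_j)\le1\quad\text{for all $i$ and all $j\ne b$},\qquad
\sum_i(\mu_i-\nu_i)=2\rho+\beta .
\]
\end{enumerate}
\end{mainthm}

An instance of the second case is the triple
$(\nu_1+\rho,\nu_2+\rho,\nu_3+\beta)$, whenever its entries lie in $P$. In both
cases $\sum\mu_i\notin\Z\Psi$, so the weights $\mu_i$ admit no invariant for the
subsystem itself. No weight is assumed regular for $G$. For example, in
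$A_5+A_2+A_1$ the regular weight $\rho$ is orthogonal to $32$ roots of $E_8$.

Invariants give rise to polygons with special vertices \cite{KLM3}, so we obtain:

\begin{COR}
In both cases, the $\mu_i$ are the side lengths of a polygon with special vertices
in the Bruhat--Tits building of the split adjoint group of the type of $G$ over
any non-archimedean local field.
\end{COR}

The conjecture was proved in type $A$ by Knutson and Tao \cite{KT}, for $D_4$ by
Kapovich, Kumar and Millson \cite{KKM}, for $D_5$ and $D_6$ by Kiers \cite{Ki},
and for all $D_n$ in the recent preprint \cite{OAI}. For $E_6,E_7,E_8$, Kapovich
and Millson \cite{KM2} produce invariants after stretching the weights by
$36,144,3600$. Our theorem needs no stretching, but it covers only part of the
cone of side lengths. It falls short of the conjecture.

The proof rests on the following fact, which holds for all weights. Here $\E_x$ is
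the Hecke modification of the trivial bundle $\g\otimes\OO_{\PP^1}$ defined by a
configuration of flags $x$.

\begin{proposition*}
For general $x$ and every holomorphic $1$-form $\omega$ with values in $\E_x$, the
connection $d+\ad\omega$ has trivial monodromy. The parallel transport of
$d+u\ad\omega$ is a polynomial in $u\in\C$.
\end{proposition*}

Several ingredients are borrowed. Producing invariants from the vanishing of
cohomology goes back to Schofield \cite{Sch}, and was applied to saturation by
Derksen and Weyman \cite{DW}, Belkale \cite{Be}, and Belkale and Kumar \cite{BK}.
We use the theta divisor as in Faltings \cite{Fa}. First order obstructions to
keeping a bundle unstable are familiar from isomonodromic deformations, see
\cite{BHH}. Exponential growth of parallel transport is the subject of WKB
analysis; for its connection with buildings see \cite{KNPS}.

Section 4 explains where the method stops.

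\section{Introduction}

\subsection{Polygons and weighted configurations}

Fix a Cartan subalgebra $\tf\subset\g$, and normalize the invariant form so that
roots have square length $2$. This identifies $P$ with the cocharacter lattice of
the adjoint group $G_{\rm ad}$. The side lengths of a polygon are elements of the
real Cartan subalgebra modulo the Weyl group.

By Kapovich, Leeb and Millson \cite{KLM1,KLM2}, a polygon with given side lengths
exists in a thick Euclidean building if and only if there is a semistable weighted
configuration of complex flags of that type. Balser \cite{Ba} showed that every
semistable configuration at infinity of an arbitrary Euclidean building is the
Gauss map of a polygon. The polygon comes from a fixed point of a weak
contraction. This fixed point need not be a special vertex, and that is the source
of the stretching factors in \cite{KLM3}.

We need semistability explicitly in type $A$ only. A \emph{configuration} on a
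vector space $V$ is an $n$-tuple of decreasing $\Z$-filtrations. Its \emph{degree}
is the sum of the weights of all these filtrations, counted with multiplicity.
Subspaces and quotients carry induced configurations. The configuration is
\emph{semistable} if $\deg I/\dim I\le\deg V/\dim V$ for all $0\ne I\subset V$.
For fixed weights, this is a Zariski open condition.

\subsection{Hecke modifications}

Fix distinct points $z_1,\dots,z_n\in\C\subset\PP^1$, and write $D$ for their sum
and $K$ for the canonical bundle. Near $z_i$ we use the coordinate $t=z-z_i$.

A weight $\mu\in P$ defines a filtration of $\g$, in which $\g^k$ is the sum of
the eigenspaces of $\ad\mu$ with eigenvalue at least $k$. Its conjugates form a
flag variety $X_\mu$. To a filtration $y=(\g^k)_k\in X_\mu$ we attach the lattice
\[
\Lambda(y)=\Bigl\{\sum_m a_mt^m \Bigm| a_m\in\g^{-m}\Bigr\}\subset\g((t)).
\]
It is conjugate to $\Ad(t^{-\mu})\g[[t]]$. Hence it is a Lie algebra, it is its own
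normalizer in $\g((t))$, and the invariant form is regular on it. It is stable
under $t\,\frac d{dt}$, and the residue of $d$ on it is conjugate to $-\mu$.
Conversely, every $G_{\rm ad}((t))$-translate of $\g[[t]]$ which is stable under
$t\,\frac d{dt}$ has this form. This is the usual description of the fixed points
of loop rotation on the affine Grassmannian.

From now on, fix $\mu_1,\dots,\mu_n\in P$ with $\sum\mu_i\in Q$, and let
$X=\prod X_{\mu_i}$. For $x\in X$, let $\E_x$ be the sheaf of rational
$\g$-valued functions which are regular off $D$ and lie in $\Lambda(x_i)$ at $z_i$.
It is the adjoint bundle of a topologically trivial $G_{\rm ad}$-bundle, and $d$ is
a connection on it with logarithmic poles along $D$.

By Grothendieck's theorem \cite{Gr}, there is a unique dominant $\xi\in Q$ with
\[
\E_x\cong(\tf\otimes\OO)\oplus\bigoplus_\alpha\g_\alpha\otimes\OO((\alpha,\xi))
\]
as principal bundles. We call $\xi$ the \emph{type} of $\E_x$. It is constant on a
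dense open subset of $X$. A non-zero element of $Q$ is not minuscule, so
\begin{equation}\label{triv}
\E_x\text{ is trivial}\iff H^0(\E_x\otimes K)=0 .
\end{equation}

In the same way, a configuration $x$ on a vector space $V$ defines a vector bundle
$\V_x$, whose degree is the degree of the configuration. A subspace $I$ with
quotient $J$ gives an exact sequence $0\to\I\to\V_x\to\J\to0$ of the corresponding
bundles. We regard sections of $\V_x(-1)$ as sections of $\V_x$ vanishing at
$\infty$. Note that $\chi(\V_x(-1))=\deg V$.

\subsection{The theta divisor}

We use the following standard facts, see \cite{Fa,Ku}. The non-trivial bundles
form a Cartier divisor $\Theta$ in the stack of topologically trivial
$G_{\rm ad}$-bundles on $\PP^1$. Its pull-back to the affine Grassmannian of $G$ is
the complement of the big cell, and represents the ample generator of the Picard
group. On each component of the affine Grassmannian of $G_{\rm ad}$, the ample
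generator has degree $|k|$ on the torus-invariant curve joining $t^\mu$ to
$t^{\mu-k\alpha}$, for every root $\alpha$. The last fact uses that $G$ is simply
laced.

\begin{lemma}\label{theta}
If $\E_x$ is trivial for some $x\in X$, then $\bigotimes V(\mu_i)$ contains a
non-zero invariant.
\end{lemma}

\begin{proof}
We may take the $\mu_i$ dominant for $G$. By assumption, $\Theta$ pulls back to an
effective $G$-invariant divisor on $X$. We compute its class.

Fix the $x_j$ with $j\ne i$, and let the lattice at $z_i$ vary in the component of
the affine Grassmannian which contains $X_{\mu_i}$. The bundle is trivial on
$\PP^1\setminus\{z_i\}$, so some lattice in this component yields the trivial
bundle on $\PP^1$. With this lattice as base point, the component is identified
with the affine Grassmannian of $G$ and its standard family of bundles. Hence
$\Theta$ pulls back to the ample generator. It therefore has degree
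$(\alpha,\mu_i)$ on the Schubert curve of $X_{\mu_i}$ belonging to a simple root
$\alpha$.

So our divisor is cut out by a section of the Borel--Weil line bundle with
weights $(\mu_1,\dots,\mu_n)$. Since $G$ has no non-trivial characters, this section
is an invariant in $\bigotimes V(\mu_i)^*$. The claim follows by duality.
\end{proof}

\section{Lines of connections, polynomial transport, and rescaling}

\subsection{Lines of connections without monodromy}

\begin{proposition}\label{lines}
There is a dense open subset $U\subset X$ such that $d+\ad\omega$ has trivial
monodromy on $\PP^1\setminus D$ for all $x\in U$ and all
$\omega\in H^0(\E_x\otimes K)$.
\end{proposition}

\begin{proof}
Let $\E$ be a bundle of Lie algebras of the general type. Let $Y$ be the scheme of
pairs $(x,\varphi)$, where $\varphi\colon\E\to\E_x$ is an isomorphism of bundles
of Lie algebras. The non-empty fibers of $Y\to X$ are torsors under the algebraic
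group ${\rm Aut}(\E)$, so they are smooth. By generic flatness, $Y\to X$ is smooth
and surjective over a dense open set $U$. Replace $Y$ by its part over $U$. Let
$(x,\varphi)\in Y$ and $\omega\in H^0(\E_x\otimes K)$. We describe tangent vectors
as points over $\C[\varepsilon]/(\varepsilon^2)$.

\smallbreak
\emph{Step 1: The rational $\g$-valued form $\omega$ has no residues.}
Let $a\in\g$. Move $x_i$ by $1+\varepsilon\ad a$, and keep the other flags fixed.
By smoothness, this tangent vector lifts to $Y$. All derivations of $\g$ are
inner, so the lift has the form $(1+\varepsilon\ad F)\varphi$, where $F$ is a
rational $\g$-valued function regular off $D$. The conditions on the lattices say
that $F-a\in\Lambda(x_i)$, and $F\in\Lambda(x_j)$ for $j\neq i$. The residue
theorem for $(F,\omega)$ now gives $(a,\Res_{z_i}\omega)=0$.

\smallbreak
\emph{Step 2: The form $\omega$ defines a tangent vector to $Y$.}
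By Step 1, $\omega=df$ for a rational function $f$ regular off $D$. Integrate the
Laurent series of $\omega$ at $z_i$ term by term. This gives $f=c_i+f_i$, with
$c_i\in\g$ constant and $f_i\in t\Lambda(x_i)$. Put
\[
x_i^\varepsilon=(1+\varepsilon\ad c_i)x_i,\qquad
\varphi^\varepsilon=(1+\varepsilon\ad f)\varphi .
\]
Since $\ad f_i$ preserves $\Lambda(x_i)$, the map $1+\varepsilon\ad f$ takes
$\Lambda(x_i)$ to $\Lambda(x_i^\varepsilon)$. Thus
$(x^\varepsilon,\varphi^\varepsilon)$ is a tangent vector to $Y$.

\smallbreak
\emph{Step 3: Integration.}
The connections on the fixed vector bundle $\E$ with logarithmic poles along $D$
form a finite-dimensional affine space $\mathcal A$. Consider the morphism
\[
\kappa\colon Y\to\mathcal A,\qquad\kappa(x,\varphi)=\varphi^{-1}\circ d\circ\varphi .
\]
On the tangent vector from Step 2 it takes the value
$\kappa(x,\varphi)+\varepsilon\ad(\varphi^{-1}\omega)$. So at every point of $Y$,
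the image of the differential of $\kappa$ contains one and the same vector space
$M=\ad H^0(\E\otimes K)$.

Let $Y'$ be an irreducible component of $Y$, and $Z$ the Zariski closure of
$\kappa(Y')$. The constant vector fields in $M$ are tangent to $Z$ at a dense set
of points, so they preserve its ideal. By Taylor's formula, $Z+M=Z$.

All connections in $\kappa(Y')$ have trivial monodromy. This set is
constructible, hence dense in $Z$ in the Euclidean topology. So all connections
in $Z$ have trivial monodromy. In particular, this holds for
$\kappa(x,\varphi)+\ad(\varphi^{-1}\omega)$.
\end{proof}

\begin{lemma}\label{poly}
Let $x\in X$ and $\omega\in H^0(\E_x\otimes K)$. Assume that $d+u\ad\omega$ has
trivial monodromy for every $u\in\C$. Then its fundamental solution $T(z,u)$,
normalized by $T(z_0,u)=1$ at a point $z_0\notin D$, is a polynomial in $u$ whose
degree is bounded independently of $z$.
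\end{lemma}

\begin{proof}
In a frame of $\E_x$ at $z_i$, the connection has a simple pole whose residue does
not depend on $u$. Its single-valued solutions are therefore meromorphic, and their
orders are bounded below in terms of the eigenvalues of the residue. So
$T(\cdot,u)$ lies in a finite-dimensional space of rational $\End\g$-valued
functions which does not depend on $u$.

In this space, $T(\cdot,u)$ is the unique solution of the linear equations
$dT+u(\ad\omega)T=0$ and $T(z_0)=1$. By Cramer's rule it is rational in $u$. It is
also entire in $u$, hence a polynomial.
\end{proof}

Proposition \ref{lines} and Lemma \ref{poly} also hold for the vector bundles
$\V_x$ and the connections $d+\omega$ with $\omega\in H^0(\End\V_x\otimes K)$. In
the proofs, take isomorphisms of vector bundles, use the trace form, and omit the
symbol $\ad$.

\subsection{Rescaling}

For a rational element $\eta\in\tf$, let $\g=\bigoplus\g(k)$ be the decomposition
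into eigenspaces of $\ad\eta$. For $r=e^s$, let $r^\eta$ be the automorphism of
$\g$ which acts on $\g(k)$ by $r^k=e^{ks}$.

\begin{lemma}\label{rescale}
Let $m>0$. Let $A$ and $B$ be holomorphic functions near $z_0$ with values in
$\g(\geq-1)$ and $\g(\geq m)$. Let $e\in\g(-1)$ and $v\in\g(m)$ be the
corresponding components of $A(z_0)$ and $B(z_0)$. Assume that the solution of
\[
T'=-\ad(A+uB)\,T,\qquad T(z_0,u)=1
\]
is a polynomial in $u$ of bounded degree. Then $e+v$ is nilpotent.
\end{lemma}

\begin{proof}
For small $\delta>0$ put
$T_\delta(w,u)=\delta^\eta\,T(z_0+\delta w,\delta^{-m-1}u)\,\delta^{-\eta}$. This
solves the equation with coefficient
\[
\delta\cdot\delta^\eta A(z_0+\delta w)+u\,\delta^{-m}\cdot\delta^\eta B(z_0+\delta w),
\]
which tends to $e+uv$ locally uniformly as $\delta\to0$. Hence
$\exp(-\ad(e+uv))=\lim T_\delta(1,u)$ is a polynomial in $u$.

For $u=r^{m+1}$ we have $e+uv=r\cdot r^\eta(e+v)$. Suppose that $\ad(e+v)$ has an
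eigenvalue $c\neq0$. Let $r\to\infty$ along the ray on which $rc<0$. Then our
polynomial has the eigenvalue $e^{|rc|}$, whereas $|u|=|r|^{m+1}$. This is
impossible.
\end{proof}

\section{The Results}

\subsection{A criterion for invariants}

\begin{definition}
A configuration $x\in X$ is \emph{cyclic} if $H^0(\E_x\otimes K)$ is
one-dimensional, spanned by $\omega$ say, and the following holds. Near some point
$z_0\in\C\setminus D$ there is a holomorphic map $g$ to $G_{\rm ad}$ such that the
functions $A$ and $B$ given by
\[
g^{-1}dg=A\,dz,\qquad\Ad(g^{-1})\omega=B\,dz
\]
take values in $\g(\ge-1)$ and $\g(\ge m)$, for some $\eta$ and some $m>0$, and the
element $e+v$ of Lemma \ref{rescale} is not nilpotent.
\end{definition}

\begin{theorem}\label{criterion}
If $X$ contains a cyclic configuration, then $\E_y$ is trivial for general
$y\in X$, and $\bigotimes V(\mu_i)$ contains a non-zero invariant.
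\end{theorem}

\begin{proof}
Let $x$ be cyclic, and suppose that the general $\E_y$ is non-trivial. By
\eqref{triv} and semicontinuity, $h^0(\E_y\otimes K)=1$ for all $y$ near $x$. So
$\omega$ extends to an algebraic family $\omega_y$. By Proposition \ref{lines},
$d+u\ad\omega_y$ has trivial monodromy for general $y$ and all $u$. By continuity,
the same holds for $y=x$.

By Lemma \ref{poly}, the transport of $d+u\ad\omega$ is polynomial in $u$. This
remains true in the frame $g$, which does not depend on $u$. Now Lemma
\ref{rescale} contradicts the assumption on $e+v$. Lemma \ref{theta} gives the
invariant.
\end{proof}

In our applications $\eta=\rho$, $m=(\beta,\rho)$, and
\begin{equation}\label{kostant}
e+v=\sum_{j=0}^r c_je_{-\alpha_j}\qquad\text{with all }c_j\ne0 .
\end{equation}
Here $e_\alpha$ denotes a root vector, and $v$ is the term with $j=b$. Kostant
\cite{Ko} showed that these elements are regular semisimple. In particular, they
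are not nilpotent.

\subsection{Configurations of degree one}

In this subsection, $X_V$ is the variety of configurations with given weights on
a vector space $V$, and $\V=\V_x$. General configurations are always taken from a
dense open set which is invariant under ${\rm GL}(V)$.

\begin{lemma}\label{orth}
Let $x$ be general, $s\in H^0(\V(-1))$ and $s^*\in H^0(\V^*(-1))$. Then
$k(z,w)=s^*(z)(s(w))$ vanishes identically.
\end{lemma}

\begin{proof}
The form $\omega=s\otimes s^*\,dz$ lies in $H^0(\End\V\otimes K)$. So the transport
$T(z,u)$ of $d+u\omega$ is polynomial in $u$. The coefficient of $(-u)^{p-1}$ in
$s^*(z)T(z,u)s(z_0)$ is the iterated integral
\[
k_p(z,z_0),\qquad\text{where }k_1=k,\quad
k_{p+1}(z,z_0)=\int_{z_0}^zk(z,w)k_p(w,z_0)\,dw .
\]
Suppose $k\ne0$. Write $k(z,w)=c(w)(z-w)^m/m!+O((z-w)^{m+1})$, and choose $z_0$
with $c(z_0)\neq0$. Then $k_p(z,z_0)$ has the leading term
\[
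c(z_0)^p\,\frac{(z-z_0)^{p(m+1)-1}}{(p(m+1)-1)!}.
\]
It is non-zero for every $p$, a contradiction.
\end{proof}

We need a remark on incidence varieties. Fix the dimension of a subspace
$I\subset V$ and the weights induced on it, and put $J=V/I$. The pairs $(x,I)$
with these data form an irreducible variety $S$. For fixed $I$, the configurations
$x$ with $(x,I)\in S$ form a bundle of affine spaces over $X_I\times X_J$.

The next lemma is close to results in \cite{BK}. The induction is that of
\cite{Sch}.

\begin{lemma}\label{balanced}
If some configuration in $X_V$ has no quotient of negative degree, then
$H^1(\V(-1))=0$ for general $x$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. The hypothesis is an open condition, so it holds for
general $x$. Suppose that $H^1(\V(-1))\neq0$ for general $x$. As $\deg V\ge0$, we
also have $H^0(\V(-1))\ne0$. Let $I(x)\ne0$ be the span of the values of all
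sections of $\V(-1)$. Its dimension and weights are constant for general $x$, and
we use them to define $S$. By Lemma \ref{orth}, all sections of $\V^*(-1)$
annihilate $I(x)$. So by Serre duality, the quotient $J=V/I(x)$ satisfies
$H^1(\J(-1))\neq0$.

Fix $I$. Let $Y\subset X_I$ be the constructible set on which the values of the
sections of $\I(-1)$ span $I$. The ${\rm GL}(V)$-translates of the preimage of
$Y\times X_J$ are dense in $X_V$. This remains true for some irreducible locally
closed subset $Y'\subset Y$. The preimage of $Y'\times X_J$ is irreducible. So a
general point $x$ of it is general in $X_V$ and induces a general configuration on
$J$. For such $x$ we have $I\subset I(x)$, and hence $I=I(x)$.

No quotient of $J$ has negative degree. By induction $H^1(\J(-1))=0$, a
contradiction.
\end{proof}

We recall a theorem of Eisenbud and Harris \cite[Thm.~2.3]{EH}. Consider the
$k$-dimensional spaces of polynomials of degree at most $N$ whose orders of
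vanishing at $z_i$ are $o_{i1}<\dots<o_{ik}$, for $i=1,\dots,n$. They form a variety
of dimension at most
\begin{equation}\label{eh}
k(N+1-k)-\sum_{i,a}\bigl(o_{ia}-(a-1)\bigr).
\end{equation}

\begin{lemma}\label{count}
The pairs $(y,s)$, where $y\in X_I$ and $s\in H^0(\I_y(-1))$ is a section whose
values span $I$, form a variety of dimension at most $\dim X_I+\deg I$.
\end{lemma}

\begin{proof}
Let $k=\dim I$. Multiply $s$ by $\prod(z-z_i)^c$, with $c$ large. It becomes an
injective linear map from $I^*$ to the polynomials of degree at most $N=nc-1$. Let
$m_{i1}\le\dots\le m_{ik}$ be the numbers $c-w$, where $w$ runs through the weights
at $z_i$. Then $\deg I=k(N+1)-\sum m_{ia}$. The flag $y_i$ amounts to a decreasing
filtration of $I^*$ with weights $m_{ia}$. The condition on $s$ is that the step of
index $m$ maps to polynomials vanishing to order at least $m$ at $z_i$.

Fix the orders of vanishing $o_{ia}$ of the image of $s$. The maps $s$ with these
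orders depend on at most $k^2$ more parameters than \eqref{eh}. Given $s$, an
admissible $y_i$ exists only if $o_{ia}\geq m_{ia}$ for all $a$. Choosing the steps
of $y_i$ successively, from the smallest one, we see that the admissible $y_i$ then
have codimension $\#\{(a,a')\mid o_{ia'}<m_{ia}\}$.

The numbers $o_{ia'}\ge m_{ia}$ with $a'<a$ are distinct integers in the interval
$[m_{ia},o_{ia})$. Therefore
\[
o_{ia}-(a-1)+\#\{a'\mid o_{ia'}<m_{ia}\}\ \ge\ m_{ia}.
\]
Summing over $i$ and $a$ gives the bound $\dim X_I+k(N+1)-\sum m_{ia}$.
\end{proof}

\begin{proposition}\label{span}
Assume that $X_V$ contains a semistable configuration, that $\deg V=1$, and that
the weights at one of the points $z_i$ are pairwise distinct. Then for general $x$
\[
\V\cong\OO(1)\oplus\OO^{\dim V-1},
\]
and the values of a non-zero section $s$ of $\V(-1)$ span $V$.
\end{proposition}

\begin{proof}
The splitting type follows from Lemma \ref{balanced}. Suppose that for general $x$
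the values of $s$ span a proper subspace $I$. Put $J=V/I$, and let $S$ be the
corresponding incidence variety. By semistability $\deg I<1$. Degrees are integers,
so $\deg J=1-\deg I\geq1$. Since $\J$ is a quotient of $\V$, we have
$H^1(\J(-1))=0$, and so $h^0(\J(-1))=\deg J$.

The pairs $(x,s)$ with $x$ general depend on $\dim X_V+1$ parameters. Lemma
\ref{count} gives $\dim X_V+1\le\dim S+\deg I$. So the fiber of $S\to X_V$ has
dimension at least $\deg J$ at $(x,I)$. Its Zariski tangent space there is the space
of linear maps $L\colon I\to J$ which respect all $n$ filtrations. The map
\[
L\longmapsto L\circ s\in H^0(\J(-1))
\]
is injective on this space, because the values of $s$ span $I$. By dimension, it is
bijective.

At the point $z_i$ with distinct weights, $I$ and $J$ have no weight in common.
Every such $L$ therefore raises the filtration at $z_i$ strictly, and $L\circ s$
vanishes at $z_i$ as a section of $\J(-1)$. But if a vector bundle on $\PP^1$ has a
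non-zero section, then its sections have no common zero. This is a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $H\subset G_{\rm ad}$ be the connected subgroup with root system $\Psi$. Let
$\h$ be its Lie algebra, and let $B_H$ be the Borel subgroup belonging to the base
$\{\alpha_j\mid j\ne b\}$. For $j\ne b$, the product $(\beta,\alpha_j)$ is $1$ if $j$
is adjacent to $b$, and $0$ otherwise. So the line $\g_\beta$ is stable under $B_H$,
and $(\beta,\rho)>0$. The only root $\alpha$ of $G$ with $(\alpha,\beta)\geq2$ is
$\beta$ itself.

By Theorem \ref{criterion}, it suffices to find a cyclic configuration.

\begin{proof}[Proof of case 1]
The group $Q/\Z\Psi$ is generated by $\beta$ and has order $2,3,4$ or $6$. Hence
$\sum\mu_i\equiv\pm\beta$. Replacing each $\mu_i$ by the $\Psi$-dominant conjugate
of $-\mu_i$ preserves the hypotheses and dualizes the tensor product. So we may
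assume $\sum\mu_i\equiv\beta$.

The components of $\Psi$ are the arms of the affine diagram. Number each arm
starting next to $b$. Then $\h=\bigoplus_p\mathfrak{sl}(V_p)$, and $\beta$ is the
highest weight of $\bigotimes_pV_p$. On each $V_p$ we can therefore represent the
$\mu_i$ by integer weights of total degree $1$. By the polygon hypothesis, semistable
configurations with these weights exist. Thus Proposition \ref{span} applies.

Choose a general configuration on each $V_p$, with section $s_p$. At $z_i$, these
flags are obtained from the standard ones by an element $h_i\in H$. Let $x_i$ be the
image under $h_i$ of the filtration of $\g$ defined by $\mu_i$. Then $\E_x$ is
associated with an $H$-bundle, whose associated projective bundles are those of
$\OO(1)\oplus\OO^{\dim V_p-1}$. As $\Psi$ has maximal rank, they determine the
Grothendieck type of the $H$-bundle, and this type is $\beta$. Consequently
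$h^0(\E_x\otimes K)=1$. The generator $\omega$ takes its values in the line
$\Ad(g)\g_\beta$, where $g$ is any local map to $H$ which takes the highest weight
line of each $V_p$ to the line spanned by $s_p(z)$.

The values of $s_p$ span $V_p$. So near a general point $z_0$, the Wronskian matrix
$(s_p,s_p',s_p'',\dots)$ is invertible. Rescale these matrices to have determinant
$1$, and let $g$ be the resulting map to $H$. On each $V_p$, the matrix $g^{-1}g'$
has ones on the subdiagonal and zeros below it. In other words,
\[
g^{-1}g'\in\sum_{j\ne b}e_{-\alpha_j}+{\rm Lie}\,B_H,\qquad
\Ad(g^{-1})\omega\in\g_\beta\,dz .
\]
We may assume $\omega(z_0)\ne0$. With $\eta=\rho$, the element $e+v$ has the form
\eqref{kostant}. Hence $x$ is cyclic.
\end{proof}

For the second case we use the description of the spectrum of the Gaudin algebra
by opers with trivial monodromy, see Frenkel \cite{Fr} and Rybnikov \cite{Ry}. We
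need only existence, which we state in terms of the developing map of the oper.
Since $\h$ is simply laced, it is its own Langlands dual.

\begin{theorem}[{\cite{Fr,Ry}}]\label{oper}
Let $\nu_1,\dots,\nu_n$ be dominant weights of $\h$ such that the tensor product of
the corresponding irreducible representations contains a non-zero invariant. Then
there is a morphism $F\colon\PP^1\to H/B_H$ whose local lifts $g$ satisfy
\[
g^{-1}dg\equiv\sum_{j\ne b}\phi_j\,e_{-\alpha_j}\pmod{{\rm Lie}\,B_H},
\]
where the $1$-form $\phi_j$ vanishes to order exactly $(\nu_i,\alpha_j)$ at $z_i$
and has no other zeros.\qed
\end{theorem}

\begin{proof}[Proof of case 2]
Both $\sum\nu_i$ and $2\rho$ lie in $\Z\Psi$, so $\sum\mu_i\in Q$. Let $F$ be as in
Theorem \ref{oper}. Near $z_i$, choose a lift $g$ and consider the lattice
$\Lambda_i=\Ad(g\,t^{-\mu_i})\g[[t]]$. In the frame $g\,t^{-\mu_i}$, the connection
$d$ has the form
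\[
\Ad(t^{\mu_i})(g^{-1}dg)-\mu_i\,\frac{dt}t .
\]
The part of the first term in ${\rm Lie}\,B_H$ is regular, because $\mu_i$ is
dominant for $\Psi$. The coefficient of $e_{-\alpha_j}$ has order
$(\nu_i-\mu_i,\alpha_j)\geq-1$. So $\Lambda_i$ is stable under $t\,\frac d{dt}$, and
the semisimple part of the residue is conjugate to $-\mu_i$. Hence
$\Lambda_i=\Lambda(x_i)$ for some $x_i\in X_{\mu_i}$. This defines $x\in X$.

For $\alpha\in Q$, let $\LL_\alpha$ be the line bundle associated with the
$B_H$-reduction $F$ and the character $\alpha$. The form $\phi_j$ is a section of
$\LL_{-\alpha_j}\otimes K$. Counting its zeros gives
\[
\deg\LL_\alpha=-\Bigl(\alpha,\ 2\rho+\sum\nu_i\Bigr)
\]
for $\alpha=\alpha_j$ with $j\neq b$, and then for all $\alpha$ by linearity.

Choose a complete $B_H$-stable flag in $\g$ beginning with $\g_\beta$. Through $F$,
it induces a filtration of $\E_x$ by subbundles. The graded piece of weight $\alpha$
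is $\LL_\alpha\bigl(\sum_i(\alpha,\mu_i)z_i\bigr)$. By hypothesis, it has degree
$(\alpha,\beta)$. So the first piece is $\OO(2)$, and all the others have degree at
most $1$. Therefore $H^0(\E_x\otimes K)$ is spanned by a nowhere vanishing form with
values in $\Ad(g)\g_\beta$. At any point $z_0\in\C\setminus D$, with $\eta=\rho$, the
element $e+v$ again has the form \eqref{kostant}. Hence $x$ is cyclic.
\end{proof}

\section{Relations to the Saturation Conjecture}

Theorem \ref{criterion} makes no assumption on the weights beyond
$\sum\mu_i\in Q$. In a counterexample to the conjecture, no configuration can be
cyclic, and no $\E_x$ can be trivial. Two examples show why our construction of
cyclic configurations does not simply extend.

First, Proposition \ref{span} fails without a regular weight. Take three general
lines and one general point in $\PP^2$, with weights $(1,1,0)$, $(0,0,-1)$,
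$(0,0,-1)$ and $(1,0,0)$. This configuration is semistable of degree $1$. The section
of $\V(-1)$ has the form
\[
s(z)=\frac1{z-z_1}\Bigl(a+\frac{a'}{z-z_4}\Bigr),\qquad a,a'\in\C^3,
\]
so its values span at most a plane.

Second, away from the branch node, spanning does not rule out polynomial transport.
For $A_8\subset E_8$, the root $\beta$ is the highest weight of $\bigwedge^3\C^9$, and
the bracket on this space is the wedge product. Let $\sigma$ be any curve spanning
$\C^9$, and put $f=\sigma\wedge\sigma'\wedge\sigma''$. Then
$f'=\sigma\wedge\sigma'\wedge\sigma'''$ lies in the orbit of $\g_\beta$, and
$[f,f']=0$. So $\exp(-u\ad f)$ is a fundamental solution of $d+u\ad(df)$, and it is
polynomial in $u$. To extend case 1 to the other nodes, one would have to exclude
such forms for general semistable configurations, or treat them separately.

\begin{thebibliography}{KLM3}\small
\bibitem[Ba]{Ba} A.~Balser, \emph{Polygons with prescribed Gauss map in Hadamard
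spaces and Euclidean buildings}, arXiv preprint, December 2004.
\bibitem[Be]{Be} P.~Belkale, \emph{Geometric proofs of Horn and saturation
conjectures}, J. Algebraic Geom. 15 (2006).
\bibitem[BK]{BK} P.~Belkale, S.~Kumar, \emph{Eigencone, saturation and Horn problems
for symplectic and odd orthogonal groups}, J. Algebraic Geom. 19 (2010).
\bibitem[BHH]{BHH} I.~Biswas, V.~Heu, J.~Hurtubise, \emph{Isomonodromic deformations
of logarithmic connections and stability}, Math. Ann. 366 (2016).
\bibitem[DW]{DW} H.~Derksen, J.~Weyman, \emph{Semi-invariants of quivers and
saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000).
\bibitem[EH]{EH} D.~Eisenbud, J.~Harris, \emph{Divisors on general curves and
cuspidal rational curves}, Invent. Math. 74 (1983).
\bibitem[Fa]{Fa} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of
bundles}, J. Eur. Math. Soc. 5 (2003).
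\bibitem[Fr]{Fr} E.~Frenkel, \emph{Gaudin model and opers}, in: Infinite dimensional
algebras and quantum integrable systems, Progr. Math. 237 (2005).
\bibitem[Gr]{Gr} A.~Grothendieck, \emph{Sur la classification des fibr\'es
holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. 79 (1957).
\bibitem[KKM]{KKM} M.~Kapovich, S.~Kumar, J.~Millson, \emph{The eigencone and
saturation for Spin(8)}, Pure Appl. Math. Q. 5 (2009).
\bibitem[KLM1]{KLM1} M.~Kapovich, B.~Leeb, J.~Millson, \emph{Convex functions on
symmetric spaces, side lengths of polygons and the stability inequalities for
weighted configurations at infinity}, J. Differential Geom. 81 (2009).
\bibitem[KLM2]{KLM2} M.~Kapovich, B.~Leeb, J.~Millson, \emph{Polygons in buildings
and their refined side lengths}, Geom. Funct. Anal. 19 (2009).
\bibitem[KLM3]{KLM3} M.~Kapovich, B.~Leeb, J.~Millson, \emph{The generalized triangle
inequalities in symmetric spaces and buildings with applications to algebra}, Mem.
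Amer. Math. Soc. 192 (2008).
\bibitem[KM1]{KM1} M.~Kapovich, J.~Millson, \emph{Structure of the tensor product
semigroup}, Asian J. Math. 10 (2006).
\bibitem[KM2]{KM2} M.~Kapovich, J.~Millson, \emph{A path model for geodesics in
Euclidean buildings and its applications to representation theory}, Groups Geom.
Dyn. 2 (2008).
\bibitem[KNPS]{KNPS} L.~Katzarkov, A.~Noll, P.~Pandit, C.~Simpson, \emph{Harmonic maps
to buildings and singular perturbation theory}, Comm. Math. Phys. 336 (2015).
\bibitem[Ki]{Ki} J.~Kiers, \emph{On the saturation conjecture for Spin$(2n)$}, Exp.
Math. 30 (2021).
\bibitem[KT]{KT} A.~Knutson, T.~Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor
products I}, J. Amer. Math. Soc. 12 (1999).
\bibitem[Ko]{Ko} B.~Kostant, \emph{The principal three-dimensional subgroup and the
Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).
\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and
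representation theory}, Progr. Math. 204 (2002).
\bibitem[OAI]{OAI} OpenAI, \emph{Tensor saturation for even spin groups}, preprint,
September 2026, github.com/openai/math.
\bibitem[Ry]{Ry} L.~Rybnikov, \emph{A proof of the Gaudin Bethe Ansatz conjecture},
Int. Math. Res. Not. (2020).
\bibitem[Sch]{Sch} A.~Schofield, \emph{Semi-invariants of quivers}, J. London Math.
Soc. 43 (1991); \emph{General representations of quivers}, Proc. London Math. Soc.
65 (1992).
\end{thebibliography}
\end{document}
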